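\documentclass{article}

\title{A short proof that \(F_\sigma\)-Mathias forcing preserves~\ACA}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage{enumerate}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\MN}{\mathcal{N}}
\newcommand{\GG}{\mathcal{G}}
\renewcommand{\models}{\vDash}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\set}[1]{\lbrace#1\rbrace}

\newcommand{\ACA}{\ensuremath{\mathsf{ACA}_0}}
\newcommand{\RCA}{\ensuremath{\mathsf{RCA}_0}}
\newcommand{\WKL}{\ensuremath{\mathsf{WKL}_0}}
\newcommand{\Ind}[1]{\ensuremath{\mathsf{I}{#1}}}

\begin{document}

\maketitle

\begin{abstract}\noindent
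  We give a short, self-contained proof of Dorais's theorem that \(F_\sigma\)-Mathias forcing preserves \ACA, for arbitrary ground models. It rests on one elementary dichotomy for submeasures, and needs no forcing language, Skolem names, or coded \(\omega\)-models. We also prove a converse: the generic extension satisfies \WKL\ only if the ground model satisfies \ACA.
\end{abstract}

\section*{Introduction}

Effective forms of Mathias forcing are a standard tool in the reverse mathematics of Ramsey's Theorem~\cite{CJS,SeetapunSlaman}, but a fully generic Mathias real is strong enough to compute every hyperarithmetic set~\cite{Blass}. Dorais~\cite{Dorais} tamed the forcing by attaching to each condition a submeasure that the generic real must make infinite. His main theorem~\cite[Theorem~4.3]{Dorais} is that the resulting \(F_\sigma\)-Mathias forcing preserves \ACA.

The only earlier proof that we know is the original one. It develops a forcing language and its forcing relation, constructs Skolem names for bounded, \(\Pi^0_1\), \(\Pi^0_2\) and \(\Pi^0_3\) formulas in turn, and then relates forcing to truth at each unbounded level. The \(\Pi^0_3\) step uses an approximate forcing relation and a fusion of conditions drawn from a countable coded \(\omega\)-model of \WKL.

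Two observations remove this apparatus. First, it is enough to show that the sets enumerable from the generic real and a ground model oracle are closed under complements. This is a statement about sets of binary strings, and it involves no formulas. Second, the fusion in~\cite[Lemma~3.15]{Dorais} alternates between lowering the submeasure and thinning the infinite set, and the coded model is there to bound the complexity of the successive sets. But all of the lowering can be done first, by a greedy choice made on the original set. All of the thinning is then done with partitions that are fixed in advance, so there is no complexity to bound.

The individual ingredients have earlier sources. The alternative between lowering and thinning is Dorais's~\cite[Lemmas~3.14 and~3.15]{Dorais}, and its use of compactness descends from~\cite{CJS,SeetapunSlaman}. Our submeasures follow his version~\cite[Proposition~1.5]{Dorais} of a construction of Mazur~\cite{Mazur}. Monin and Patey~\cite[\S2]{MoninPatey} make a similar greedy choice to obtain a minimal largeness class, starting from a class that is cohesive for a Scott set. Our thinning step is the usual proof that \(F_\sigma\)-ideals have the \(P^+\) property (cf.~\cite{JustKrawczyk}). Complements are obtained as in the classical computation of the jump of a \(1\)-generic set~\cite{Jockusch}.

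The sections are arranged in this way:
\begin{itemize}
\item Section~\ref{S:Submeasures} proves the dichotomy for submeasures (Theorem~\ref{T:Dichotomy}), which contains all of the combinatorics.
\item Section~\ref{S:Forcing} recalls the conditions and names of \(F_\sigma\)-Mathias forcing.
\item Section~\ref{S:Witnessing} turns the dichotomy into a density statement (Theorem~\ref{T:Settling}).
\item Section~\ref{S:Extension} deduces the preservation of \ACA\ (Theorem~\ref{T:PresACA}).
\item Section~\ref{S:Converse}, which is not needed for that proof, gives the converse (Theorem~\ref{T:Converse}). It shows that the separate assertion in~\cite{Dorais} that \WKL\ + \Ind{\Sigma^0_2} is preserved is incorrect.
\end{itemize}

\noindent
We end this introduction with our conventions.

The ground model \(\MN\) has first-order part \(\N\), which may be nonstandard or uncountable. The theory in the heading of a result is the one that \(\MN\) is assumed to satisfy. Until Section~\ref{S:Extension} we argue inside \(\MN\). Finite sets, tuples and strings are always coded by elements of \(\N\), strings are binary, and \(n\) is identified with \(\set{0,\dots,n-1}\).

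Besides comprehension, we use these basic features of \ACA\ (see~\cite{Simpson}). Induction and bounding hold for arithmetical formulas. A sequence of numbers may be defined by a recursion whose step is arithmetical. An infinite tree of sequences from a fixed finite set has a leftmost branch, uniformly arithmetical in the tree: always move to the first successor that has infinitely many extensions.

\section{A Dichotomy for Submeasures}\label{S:Submeasures}

A \emph{submeasure} is a monotone, subadditive, real-valued function \(\mu\) on finite sets with \(\mu(\varnothing) = 0\). It extends to all sets by \(\mu(X) = \sup_n \mu(X \cap n)\). The statement \(\mu(X) = \infty\) is arithmetical, and by bounding a finite union of \(\mu\)-finite sets is \(\mu\)-finite.

If \(H\) is a set of finite sets, we call \(X\) \emph{\(H\)-free} when no member of \(H\) is a subset of \(X\). Thus a set is \(H\)-free exactly when all of its finite subsets are.

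\begin{theorem}[\ACA]\label{T:Dichotomy}
  Let \(\mu\) be a submeasure with \(\mu(A) = \infty\), and let \(H_1,H_2,\dots\) be a sequence of sets of finite sets. There are a submeasure \(\nu \leq \mu\) and a set \(B \subseteq A\) with \(\nu(B) = \infty\) such that, for every \(i\), either
  \begin{enumerate}[\upshape(i)]
  \item \(\nu(z) \leq i\) for every finite \(H_i\)-free set \(z\), or
  \item \(B \setminus n\) is \(H_i\)-free for some \(n\).
  \end{enumerate}
\end{theorem}

\noindent
In particular, if any \(\nu\)-infinite set is \(H_i\)-free, then so is a tail of \(B\).

\begin{proof}
  Let \(S\) be a set of positive integers. An \emph{\(S\)-partition} of a finite set \(z\) is a partition into possibly empty pieces \(z_0,\dots,z_k\) (\(k \geq 0\)), with labels \(i_1,\dots,i_k \in S\), such that \(z_j\) is \(H_{i_j}\)-free for \(1 \leq j \leq k\). Labels may repeat. The \emph{cost} of the partition is
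  \[\mu(z_0) + i_1 + \cdots + i_k.\]
  Let \(\mu_S(z)\) be the least such cost. An \(S\)-partition can be restricted to a subset, and \(S\)-partitions of two disjoint sets can be combined by merging their unlabeled pieces. So \(\mu_S\) is a submeasure. Clearly \(\mu_S \leq \mu = \mu_\varnothing\), and \(\mu_S(z) \leq i\) whenever \(i \in S\) and \(z\) is \(H_i\)-free.

  \emph{The submeasure.} Let \(S_0 = \varnothing\) and
  \[S_i = \begin{cases}
    S_{i-1} \cup \set{i} & \text{if \(\mu_{S_{i-1} \cup \set{i}}(A) = \infty\),} \\
    S_{i-1} & \text{otherwise.}
  \end{cases}\]
  Put \(S = \bigcup_i S_i\) and \(\nu = \mu_S\), so that (i) holds for all \(i \in S\). By induction, \(\mu_{S_m}(A) = \infty\) for every \(m\). Since an \(S\)-partition of cost at most \(m\) is an \(S_m\)-partition, we cannot have \(\nu(A) \leq m\). Thus \(\nu(A) = \infty\).

  \emph{The partitions.} Let \(i \notin S\). There is a least \(m\) such that every \(A \cap n\) has an \((S \cup \set{i})\)-partition of cost at most \(m\). Only finitely many label sequences have sum at most \(m\), so one of them works for unboundedly many \(n\), and hence for all \(n\). Take the first such sequence \(i_1,\dots,i_k\). The partitions of the sets \(A \cap n\) with these labels and cost at most \(m\) form an infinite tree under restriction. Its leftmost branch is a partition \(P_i\) of \(A\) into pieces \(Z_0,\dots,Z_k\), where \(\mu(Z_0) \leq m\) and \(Z_j\) is \(H_{i_j}\)-free for \(j \geq 1\). The piece \(Z_0\) and the pieces with labels in \(S\) are \(\nu\)-finite. Therefore
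  \begin{equation}\label{E:Pieces}
    \text{every \(\nu\)-infinite piece of \(P_i\) is \(H_i\)-free.}
  \end{equation}
  For \(i \in S\), let \(P_i\) have the single piece \(A\). The definition of \(P_i\) is arithmetical uniformly in \(i\), so the sequence of these partitions exists.

  \emph{The set.} Let \(A_0 = A\) and \(A_i = A_{i-1} \cap Z\), where \(Z\) is the first piece of \(P_i\) that makes this intersection \(\nu\)-infinite. This is a recursion on numbers, because \(A_i\) is specified by the list of the positions of the \(i\) chosen pieces. Let \(b_i\) be the first finite subset of \(A_i\) with \(\nu(b_i) \geq i\), and let \(B = \bigcup_i b_i\). Then \(\nu(B) = \infty\) and each \(A_i\) contains a tail of \(B\). By~\eqref{E:Pieces}, (ii) holds for all \(i \notin S\).
\end{proof}

\section{\(F_\sigma\)-Mathias Forcing}\label{S:Forcing}

The two definitions in this section are those of~\cite[\S2]{Dorais}.

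\begin{definition}
  A \emph{condition} is a triple \(p = (a,A,\mu)\) consisting of a submeasure \(\mu\), a set \(A\) with \(\mu(A) = \infty\), and a finite set \(a \subseteq A\). A condition \(q = (b,B,\nu)\) \emph{extends} \(p\), written \(q \leq p\), if \(a \subseteq b\), \(B \subseteq A\) and \(\nu \leq \mu\).\footnote{The last inequality is misprinted as \(\mu \leq \nu\) in~\cite[Definition~2.1]{Dorais}. The arguments there use \(\nu \leq \mu\).}
\end{definition}

\noindent
The strings allowed by \(p\) form the tree
\[U(p) = U(a,A) = \set{\tau : a \cap |\tau| \subseteq \tau^{-1}(1) \subseteq A},\]
and \(q \leq p\) implies \(U(q) \subseteq U(p)\). Each \(\tau \in U(p)\) gives an extension
\[p_\tau = (a \cup \tau^{-1}(1),\ A \setminus \tau^{-1}(0),\ \mu)\]
whose tree consists of the members of \(U(p)\) that are comparable with \(\tau\). We call a set \(V\) of strings \emph{unavoidable below \(p\)} if \(U(q) \cap V \neq \varnothing\) for all \(q \leq p\).

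In what follows the arguments of a function are coded as one number \(x\).

\begin{definition}
  A \emph{name} is a \(\Sigma^0_1\) relation \(F\), written \(F^\tau(x) = y\), that is single-valued in \(y\) and persists when the string \(\tau\) is extended. We write \(F^X(x) = y\) if \(F^\tau(x) = y\) for some initial segment \(\tau\) of the characteristic function of \(X\). The name \(F\) is \emph{\(p\)-local} if for every \((b,B,\nu) \leq p\) there is a set \(X\) such that \(b \subseteq X \subseteq B\), \(\nu(X) = \infty\), and \(F^X\) is total.
\end{definition}

\begin{proposition}[\ACA]\label{P:Local}
  A name \(F\) is \(p\)-local if and only if, for every \(x\), the set \(D_x = \set{\tau : F^\tau(x) \text{ is defined}}\) is unavoidable below \(p\).
\end{proposition}

\begin{proof}
  For the forward direction, take a long enough initial segment of the set \(X\). For the converse, fix \(q = (b,B,\nu) \leq p\). Given \(\sigma \in U(q)\) and \(x\), take a string in \(U(q_\sigma) \cap D_x\) and lengthen it by following the characteristic function of \(B \setminus \sigma^{-1}(0)\). This eventually gives a proper extension \(\tau\) of \(\sigma\) with \(\tau \in U(q) \cap D_x\) and \(\nu(\tau^{-1}(1)) \geq x\). Starting from the empty string, pass to the first such extension for \(x = 0,1,2,\dots\) in turn. The union of these strings defines the required \(X\).
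\end{proof}

\section{Witnessing by Strings}\label{S:Witnessing}

For a condition \(p\) and a set \(V\) of strings, let \(V^p\) be the set of strings that are comparable with no member of \(V \cap U(p)\). If a branch of \(U(p)\) has an initial segment in \(V^p\), that segment witnesses that the branch has no initial segment in \(V\). We say that \(p\) \emph{settles} a sequence \((W_x)_{x \in \N}\) of sets of strings if \(W_x \cup W_x^p\) is unavoidable below \(p\) for every \(x\).

\begin{theorem}[\ACA]\label{T:Settling}
  For every sequence \((W_x)_{x \in \N}\) of sets of strings, there is a dense arithmetical class of conditions all of which settle it.
\end{theorem}

\begin{proof}
  For each finite set \(c\) and each \(x\), let
  \[H_{c,x} = \set{z \text{ finite} : U(c,c \cup z) \cap W_x \neq \varnothing}.\]
  A set \(Z\) is \(H_{c,x}\)-free if and only if \(U(c,c \cup Z)\) is disjoint from \(W_x\). List the sets \(H_{c,x}\) as \(H_1,H_2,\dots\), and consider the class of conditions \((a,B,\nu)\) that satisfy (i) or (ii) of Theorem~\ref{T:Dichotomy} for every \(i\). This class is arithmetical. It is dense by that theorem, since adding a finite set \(a\) to \(B\) does not affect (ii).

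  Let \(p = (a,B,\nu)\) be in the class, let \(q = (c,C,\kappa) \leq p\), and suppose that \(U(q)\) is disjoint from \(W_x\). Then \(C\) is \(H_{c,x}\)-free and \(\nu(C) \geq \kappa(C) = \infty\). So (i) fails for \(H_{c,x}\), and \(B \setminus n\) is \(H_{c,x}\)-free for some \(n\), which we may take so large that \(c \subseteq n\). Let \(\sigma \in U(q)\) be the string of length \(n\) with \(\sigma^{-1}(1) = c\). Every member of \(U(p)\) comparable with \(\sigma\) lies in \(U(c,c \cup (B \setminus n))\), and so lies outside \(W_x\). Hence \(\sigma \in U(q) \cap W_x^p\).
\end{proof}

\section{The Generic Extension}\label{S:Extension}

We now look at \(\MN\) from outside. Fix a filter \(\GG\) of conditions that meets every dense class defined by an arithmetical formula with parameters from \(\MN\). This is all the genericity we need, so the results also hold for the more generic filters used in~\cite{Dorais}. The generic real is
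\[G = \bigcup \set{a : (a,A,\mu) \in \GG}.\]
As in~\cite[\S4]{Dorais}, the extension \(\MN[G]\) has first-order part \(\N\), and its functions are the \(F^G\) where \(F\) is \(p\)-local for some \(p \in \GG\). Its sets are those whose characteristic functions are of this form.

\begin{theorem}[\ACA]\label{T:PresACA}
  \textup{(Dorais~\cite{Dorais})} The \(F_\sigma\)-Mathias generic extension \(\MN[G]\) satisfies \ACA.
\end{theorem}

Say that \(G\) \emph{meets} a set \(V\) of strings if some member of \(V\) is an initial segment of (the characteristic function of) \(G\). If \(p = (a,A,\mu) \in \GG\) then \(a \subseteq G \subseteq A\), so every string that is an initial segment of \(G\) lies in \(U(p)\). Call a set, or a coded relation, \emph{\(G\)-open} if it has the form
\[R = \set{x \in \N : G \text{ meets } W_x},\]
where the relation \(\tau \in W_x\) is \(\Sigma^0_1\) over \(\MN\) with parameters. Under \ACA\ this just means that the sequence \((W_x)_{x \in \N}\) is in \(\MN\). The next three results show that the \(G\)-open sets satisfy induction, are closed under complements, and are exactly the sets of \(\MN[G]\).

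\begin{lemma}[\RCA]\label{L:Least}
  With \(R\) as above, either \(R\) has a least element, or there is a \(q \in \GG\) such that \(U(q)\) is disjoint from every \(W_x\), in which case \(R\) is empty.
\end{lemma}

\begin{proof}
  Consider the arithmetical class of conditions \(q\) such that either \(U(q)\) is disjoint from every \(W_x\), or \(q = q_\tau\) for some \(\tau \in U(q) \cap W_x\), where \(x\) is least with \(U(q) \cap W_x \neq \varnothing\). This class is dense: if the first alternative fails for \(p\), take the least \(x\) for which there is a \(\tau \in U(p) \cap W_x\), and pass to \(p_\tau\). So the class contains some \(q \in \GG\). If the second alternative holds for \(q\), then \(\tau\) is an initial segment of \(G\) and \(x = \min R\).
\end{proof}

\noindent
Taking \(W_x = V\) for all \(x\), we obtain the following for any \(\Sigma^0_1\) set \(V\) of strings.
\begin{enumerate}[\upshape(a)]
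\item If \(G\) does not meet \(V\), then \(U(q) \cap V = \varnothing\) for some \(q \in \GG\). Since \(\GG\) is a filter, \(q\) can be taken below any given \(p \in \GG\).
\item Consequently, \(G\) meets \(V\) if \(V\) is unavoidable below some \(p \in \GG\). In particular, \(G \res n\) is a string of \(\MN\) for every \(n \in \N\).
\end{enumerate}

\begin{proposition}[\ACA]\label{P:Complement}
  Every sequence \((W_x)_{x \in \N}\) of sets of strings in \(\MN\) is settled by some \(p \in \GG\), and then \(G\) meets exactly one of \(W_x\) and \(W_x^p\) for each \(x\). Hence the complement of a \(G\)-open set is \(G\)-open.
\end{proposition}

\begin{proof}
  Theorem~\ref{T:Settling} provides \(p\), and \(G\) meets \(W_x \cup W_x^p\) by~(b). It cannot meet both sets, because its initial segments lie in \(U(p)\) and are pairwise comparable. The sequence \((W_x^p)_{x \in \N}\) is in \(\MN\) by arithmetical comprehension.
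\end{proof}

\begin{proposition}[\ACA]\label{P:Functions}
  The functions of \(\MN[G]\) are exactly the total functions with \(G\)-open graphs.
\end{proposition}

\begin{proof}
  If \(F\) is \(p\)-local with \(p \in \GG\), then \(F^G\) is total by Proposition~\ref{P:Local} and~(b). Its graph is \(G\)-open by definition.

  Conversely, let \(f\) be total, with \(f(x) = y\) if and only if \(G\) meets \(W_{x,y}\). Define \(F^\tau(x)\) by searching for the least pair \(\langle n,y \rangle < |\tau|\) with \(\tau \res n \in W_{x,y}\), and returning \(y\) if one is found. (We use a pairing function with \(n \leq \langle n,y \rangle\).) Then \(F\) is a name and \(F^G = f\).

  It remains to check locality. Let \(p \in \GG\) settle the sequence \((D_x)_{x \in \N}\) of Proposition~\ref{P:Local}. Since \(G\) meets every \(D_x\), it does not meet \(\bigcup_x D_x^p\). By~(a), there is a \(q \leq p\) in \(\GG\) whose tree is disjoint from this union. Each \(D_x \cup D_x^p\) is unavoidable below \(p\), so each \(D_x\) is unavoidable below \(q\). Thus \(F\) is \(q\)-local.
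\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:PresACA}]
  The \(G\)-open relations include the relations of \(\MN\). They are closed under substitution of functions from \(\MN\), under disjunction, and under existential number quantification, as one sees from the sequences
  \[W_{g(x)}, \qquad W_x \cup W'_x, \qquad \textstyle\bigcup_y W_{x,y}.\]
  They are closed under negation by Proposition~\ref{P:Complement}. So every relation that is arithmetically definable from \(G\)-open parameters is \(G\)-open. By Lemma~\ref{L:Least}, every nonempty \(G\)-open set has a least element, which gives the induction axiom. Therefore \(\N\) together with the \(G\)-open sets is a model of \ACA. By Proposition~\ref{P:Functions}, the functions of this model, and hence also its sets, are precisely those of \(\MN[G]\).
\end{proof}

\section{A Converse}\label{S:Converse}

The hypothesis of Theorem~\ref{T:PresACA} is necessary even for a weaker conclusion.

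\begin{theorem}[\RCA]\label{T:Converse}
  If \(\MN[G] \models \WKL\), then \(\MN \models \ACA\).
\end{theorem}

\begin{proof}
  Over \RCA, the system \ACA\ is equivalent to the existence of the range of every injection, and \WKL\ is equivalent to the statement that any two disjoint \(\Sigma^0_1\) predicates are separated by a set~\cite[Lemmas~III.1.3 and~IV.4.4]{Simpson}. Let \(h \in \MN\) be an injection. Both \(h\) and \(G\) are in \(\MN[G]\), since they have names that are total on every set. By separation in \(\MN[G]\), there is a name \(F\), local for some member of \(\GG\), such that
  \[F^G(h(s)) \equiv |G \cap s| \pmod 2 \qquad \text{for all } s.\]
  So \(G\) does not meet the \(\Sigma^0_1\) set \(V\) of strings \(\tau\) such that, for some \(s \leq |\tau|\), the value \(F^\tau(h(s))\) is defined and differs in parity from \(|\tau^{-1}(1) \cap s|\). By~(a), there is a \(p = (a,A,\mu) \in \GG\) such that \(F\) is \(p\)-local and \(U(p) \cap V = \varnothing\).

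  Now work in \(\MN\). Given \(x\), search for a \(\tau \in U(p)\) with \(a \subseteq |\tau|\) and \(F^\tau(x)\) defined; one exists by locality. Let \(m(x)\) be the least element of \(A \setminus |\tau|\). Suppose that \(h(s) = x\) with \(s > m(x)\). Extend \(\tau\) to length \(s\) in two ways: with zeros only, and with zeros except for a one at position \(m(x)\). Both extensions lie in \(U(p)\) and give \(F\) the same value at \(x\), but their numbers of ones differ in parity. So one of them is in \(V\), a contradiction. The range of \(h\) is therefore \(\set{x : \exists s \leq m(x)\ h(s) = x}\), which exists in \(\MN\).
\end{proof}

\noindent
There are countable \(\omega\)-models of \WKL\ in which \ACA\ fails~\cite[\S VIII.2]{Simpson}. They satisfy full induction, yet by Theorem~\ref{T:Converse} their generic extensions do not satisfy \WKL. This contradicts~\cite[Theorem~4.4 and Proposition~4.10]{Dorais}. The proof given there asks a name for a branch to commit to a node as soon as that level of the tree has been computed from \(G\). Later bits of \(G\) can kill whichever node is chosen, so such a name need not exist. The counterexample concerns only \WKL, and does not bear on the preservation of \Ind{\Sigma^0_2}.

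\end{document}
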